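\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SO}{\mathsf{SO}_2}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\Ptime}{\mathbf{P}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\AEXP}{\mathbf{AEXP}(\mathrm{poly})}
\newcommand{\SE}[1]{\Sigma^{\mathrm{E}}_{#1}}
\newcommand{\PE}[1]{\Pi^{\mathrm{E}}_{#1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dep}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Classification of Horn and Krom Fragments of Second-Order Boolean Logic}
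\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second-order Boolean logic extends QBF by quantifiers over Boolean functions. Hannula, Kontinen, L\"uck and Virtema classified the complexity of its Horn, Krom and core fragments, with and without two restrictions on terms: that functions are not nested, and that each function always has the same arguments. We give a short proof of every completeness result in their classification. The $\NL$ upper bound follows from one explicit substitution and two reachability tests, and it holds for a larger class of formulae than before. The lower bounds for the exponential hierarchy follow from a three-line translation into core form and from a reduction that produces a single clause. One further reduction gives both the $\PSPACE$ and the $\EXP$ lower bound.
\end{abstract}

\section{Introduction}

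Deciding the truth of a \emph{quantified Boolean formula} (QBF) is $\PSPACE$-complete~\cite{SM73}. If every existential variable comes with a list of the universal variables on which it may depend, one obtains \emph{dependency quantified Boolean formulae} (DQBF), and the problem becomes $\mathbf{NEXP}$-complete~\cite{PRA01}. With its Skolem functions written out, a DQBF reads
\[
\exists f_1\cdots\exists f_n\,\forall x_1\cdots\forall x_m\ \theta .
\]
\emph{Second-order Boolean logic} $\SO$ also lets the function quantifiers alternate. Its prefix classes $\Sigma_k$ and $\Pi_k$ are complete for the levels $\SE{k}$ and $\PE{k}$ of the exponential hierarchy~\cite{Lohrey12,Luck16}.

Restricting the matrix $\theta$ can remove most of this complexity: Bubeck and Kleine B\"uning~\cite{BK06} showed that Horn DQBF are decidable in polynomial time. The terms of a DQBF are special in two ways, however. They are \emph{simple}, that is, not nested, and they are \emph{unique}, that is, each function occurs with only one tuple of arguments. Hannula, Kontinen, L\"uck and Virtema~\cite{HKLV21} determined how these two properties interact with the prefix and with the form of the clauses. Their main result is the following.

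\begin{theorem}[\cite{HKLV21}]\label{thm:main}
For every fragment to which Table~\ref{tab} assigns a complexity class, the truth problem is complete for that class under logspace reductions.
\end{theorem}

\begin{table}[t]\centering
\begin{tabular}{lcccc}
\toprule
Prefix & Simple and unique & Simple & Unique & Any terms\\
\midrule
$\Sigma_1$ & $\Ptime$ / $\NL$ & $\EXP$ / $\PSPACE$ & $\SE1$ & $\SE1$\\
$\Pi_1$ & ? / $\NL$ & $\PE1$ & ? / $\NL$ & $\PE1$\\
$\Pi_2$ & ? / $\NL$ & $\PE1$ & $\PE2$ & $\PE2$\\
\midrule
$\Sigma_k$, $k\ge2$ even & $\SE{k}$ & $\SE{k}$ & $\SE{k}$ & $\SE{k}$\\
$\Pi_k$, $k\ge3$ odd & $\PE{k}$ & $\PE{k}$ & $\PE{k}$ & $\PE{k}$\\
$\Sigma_k$, $k\ge3$ odd & $\SE{k-1}$ & $\SE{k-1}$ & $\SE{k}$ & $\SE{k}$\\
$\Pi_k$, $k\ge4$ even & $\PE{k-1}$ & $\PE{k-1}$ & $\PE{k}$ & $\PE{k}$\\
\midrule
$\Sigma_\omega$, $\Pi_\omega$ & \multicolumn{4}{c}{$\AEXP$ in all four cases}\\
\bottomrule
\end{tabular}
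\caption{The classification of~\cite{HKLV21}. In an entry $A$ / $B$, the class $A$ refers to Horn formulae and $B$ to Krom and core formulae. All other entries hold for each of the three kinds. A question mark denotes a case left open in~\cite{HKLV21}.}\label{tab}
\end{table}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. Like the original proof, which is the only earlier one we know of, it starts from the complexity of the unrestricted prefix classes. It differs from the original (we refer to the arXiv version) in four places.
\begin{itemize}
\item The $\NL$ bound of~\cite{HKLV21} uses a result on eliding arguments, a dependency relation between strongly connected components, and a marking algorithm with two passes. We replace these by a substitution given in closed form and one graph on the variables. The resulting theorem contains the theorem of~\cite{HKLV21} on \emph{braided} formulae and places no restriction on the arguments of universal functions.
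\item The reduction to core form in~\cite{HKLV21} passes through conjunctive normal form and uses one gadget for clauses and another for complementary literals. We keep the idea of the first gadget and show that it suffices alone.
\item For $\Pi_1$, a reduction through 3CNF with four auxiliary clauses and five cases is replaced by a single clause.
\item The two machine simulations for $\PSPACE$ and $\EXP$ become one, which needs neither a computation tableau nor a successor relation.
\end{itemize}
The remaining ingredients (Theorem~\ref{thm:drop}, Proposition~\ref{prop:horn} and Lemma~\ref{lem:normal}) are known arguments. We prove them as well, so that no result of~\cite{HKLV21} is assumed.

\section{Second-order Boolean formulae}

\subsection{Syntax and semantics}

Every variable has an arity $n\ge0$ and ranges over the functions $\{0,1\}^n\to\{0,1\}$. Variables of arity $0$ are \emph{propositions}, and the others are \emph{proper}. A \emph{term} is a proposition or a \emph{proper term} $f(t_1,\dots,t_n)$, where $f$ has arity $n\geq1$ and the \emph{arguments} $t_i$ are terms. The outermost variable of a term is its \emph{head}. Formulae are built from terms by $\neg$, $\land$ and $\exists$, with the usual semantics and abbreviations. A \emph{sentence} is a formula without free variables, and the \emph{truth problem} of a fragment asks whether a given sentence of it is true. The constants $0$ and $1$ stand for existential propositions fixed by unit clauses.

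\subsection{Syntactic restrictions}

For $k\ge1$, the class $\Sigma_k$ consists of the \emph{prenex} formulae
\[
Q_1\vec f_1\cdots Q_k\vec f_k\ Q_{k+1}\vec x\ \ \theta
\]
in which the quantifiers alternate starting with $Q_1=\exists$, no variable is quantified twice, the \emph{last block} $\vec x$ consists of propositions, and the \emph{matrix} $\theta$ is quantifier-free. The class $\Pi_k$ is defined in the same way with $Q_1=\forall$. The unions over all $k$ are $\Sigma_\omega$ and $\Pi_\omega$. Blocks may be empty, so $\Sigma_k\cup\Pi_k\subseteq\Sigma_{k+1}\cap\Pi_{k+1}$. We let $\Gamma$ stand for either $\Sigma$ or $\Pi$.

A \emph{literal} is a term or a negated term. A matrix in conjunctive normal form is \emph{Horn} if no clause has two positive literals, \emph{Krom} if no clause has more than two literals, and \emph{core} if both hold. A formula is \emph{simple} if all arguments in it are propositions, and \emph{unique} if any two of its terms with the same head are identical. Superscripts $\mathsf h,\mathsf k,\mathsf c,\mathsf s,\mathsf u$ denote these five restrictions.

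In a unique formula we discard the variables that do not occur in $\theta$, and identify every other variable with the one term that it heads. This turns $\theta$ into a propositional formula whose atoms are the variables. By a \emph{model} of $\theta$ we mean an assignment of truth values to all variables that satisfies this propositional formula.

We also use the evaluation game of a prenex sentence. Players $\exists$ and $\forall$ interpret their variables in the order of the prefix, and $\exists$ wins if the matrix becomes true. The sentence is true if and only if $\exists$ has a winning strategy.

\subsection{Known complexity results}

The class $\SE{k}$ ($\PE{k}$) consists of the problems decided in time $2^{n^{O(1)}}$ by an alternating machine that starts existentially (universally) and alternates at most $k-1$ times. We put $\SE0=\EXP$. Allowing polynomially many alternations gives $\AEXP$. The only result on $\SO$ that we assume concerns arbitrary matrices and arbitrary terms.

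\begin{theorem}[\cite{Lohrey12,Luck16,HKLV16}]\label{thm:known}
Under logspace reductions, truth of $\Gamma_k$ is $\Gamma^{\mathrm E}_k$-complete for each $k\geq1$, and truth of $\Gamma_\omega$ is $\AEXP$-complete.
\end{theorem}

We further use the following textbook facts~\cite{Pap94}. Satisfiability is $\Ptime$-complete for propositional Horn formulae and is in $\NL$ for propositional Krom formulae. Directed reachability is $\NL$-complete, $\NL$ is closed under complement, and nondeterministic polynomial space equals $\PSPACE$. Alternating polynomial space equals $\EXP$~\cite{CKS81}.

\section{An NL-complete fragment}\label{sec:nl}

In this section we treat all the $\NL$ entries at once. Only the arguments of the existential functions have to be restricted.

\begin{definition}
A prenex sentence is \emph{tame} if, for every existential variable $e$, each argument of $e$ is a proposition that is universal or is quantified no later than in the block of $e$. We say that $e$ \emph{sees} a universal variable $u$ if $u$ is quantified before $e$ or is an argument of $e$.
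\end{definition}

Fix a tame, unique Krom sentence $\phi$ with matrix $\theta$. A literal is \emph{universal} if its variable is. For literals $\ell,\ell'$, write $\ell\le\ell'$ if every model of $\theta$ satisfies $\ell\to\ell'$. We define a directed graph $D$ on the variables, with two kinds of edges:
\begin{itemize}
\item $e\dep u$ if $e$ is existential, $u$ is universal, and $u\le e\le u$ or $\neg u\le e\le\neg u$;
\item $u\dep v$ if $u$ is universal and $v$ is an argument of $u$.
\end{itemize}
We show that $\phi$ is true exactly if the following conditions hold.
\begin{enumerate}
\item[(1)] $\theta$ has a model, and universal literals $u,u'$ satisfy $u\le u'$ only if $u=u'$.
\item[(2)] $D$ is acyclic.
\item[(3)] Every existential variable sees all universal variables that it reaches in $D$.
\end{enumerate}
Condition (1) comes from the criterion of Aspvall, Plass and Tarjan~\cite{APT79} for Krom QBF, and an acyclicity condition also appears in~\cite{HKLV21}. Conditions (2) and (3) correspond to the occurs check and the scope check of unification under a mixed prefix~\cite{Miller92}.

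\begin{example}
The sentence $\forall u\,\exists e\,\forall x\,\exists y\ (e\leftrightarrow u(y))\land(y\leftrightarrow x)$ has the path $e\dep u\dep y\dep x$. It violates (3), and $\forall$ refutes it by choosing the identity for $u$. If $e$ is replaced by $e(x)$, all three conditions hold and the sentence is true.
\end{example}

\begin{lemma}\label{lem:nec}
If $\phi$ is true, then \textup{(1)--(3)} hold.
\end{lemma}
\begin{proof}
Fix a winning strategy for $\exists$. In every play against it, the values of the terms form a model of $\theta$. By choosing constant functions, $\forall$ can give the universal terms any values. This proves (1).

Now let $v_0\dep\cdots\dep v_r$ be a path or a cycle in $D$ without repeated vertices, except that $v_r=v_0$ for a cycle. Let $\forall$ interpret each universal $v_i$ with $i<r$ as the projection to its argument $v_{i+1}$, and each universal variable outside $\{v_0,\dots,v_r\}$ as constant $0$. Every edge $v_i\dep v_{i+1}$ now forces its two ends to have equal values, or forces them to have opposite values. Hence
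\[
v_0=v_r\oplus s
\]
holds in the play, for a bit $s$ that depends only on the edges.

A cycle contains a universal vertex, and negating the projection chosen for that vertex flips $s$. So $\forall$ could force $v_0=v_0\oplus1$. This proves (2).

Finally, suppose that the path leads from an existential $v_0$ to a universal $v_r$ that $v_0$ does not see. Compare the two plays in which $v_r$ is constant $0$ and constant $1$. As $v_r$ is quantified after $v_0$, the plays agree up to and including the block of $v_0$. They also agree on the universal arguments of $v_0$, which are propositions other than $v_r$. By tameness, the term $v_0$ therefore has the same value in both plays. This contradicts $v_0=v_r\oplus s$ and proves (3).
\end{proof}

For the converse we use the fact that true Krom QBF have Skolem functions that are constants or literals, which goes back to~\cite{APT79} (see also~\cite{KSZ07}). Such functions can be written down directly.

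\begin{lemma}\label{lem:suf}
If \textup{(1)--(3)} hold, then $\phi$ is true.
\end{lemma}
\begin{proof}
Fix a model $M$ of $\theta$. Call a literal $\ell$ \emph{high} if $u\le\ell$ for some universal literal $u$, and \emph{low} if $\ell\le u'$ for some universal literal $u'$. If $\ell$ is both, then by (1) all such $u$ and $u'$ are one and the same literal. Define
\[
\sigma(\ell)=
\begin{cases}
u & \text{if $u\le\ell\le u$ for a universal literal $u$,}\\
1 & \text{if $\ell$ is high but not low,}\\
0 & \text{if $\ell$ is low but not high,}\\
M(\ell) & \text{if $\ell$ is neither.}
\end{cases}
\]
Negation exchanges high and low, so $\sigma(\neg\ell)=\neg\sigma(\ell)$. Thus $\sigma$ is a substitution, and it fixes the universal variables.

We claim that $\sigma(\theta)$ is a tautology. Write a clause as $\ell\to\ell'$, reading a unit clause $\ell'$ as $\neg\ell'\to\ell'$. Then $\ell\le\ell'$. If $\ell$ is high, then so is $\ell'$, and either $\sigma(\ell')=1$, or $\ell'$ is also low and $\sigma(\ell)=\sigma(\ell')$ by (1). The case that $\ell'$ is low follows by contraposition. In the remaining case $\sigma(\ell)\in\{0,M(\ell)\}$ and $\sigma(\ell')\in\{1,M(\ell')\}$, and $M$ satisfies the clause. This proves the claim.

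It remains to see that $\exists$ can play according to $\sigma$. Given an interpretation $I$ of the universal variables, put
\[
\val(u)=I(u)\big(\val(v_1),\dots,\val(v_n)\big),\qquad \val(e)=\val(\sigma(e))
\]
for universal terms $u(v_1,\dots,v_n)$, $n\ge0$, and existential variables $e$. Here $\val$ treats constants and negation in the usual way. The recursion follows the edges of $D$, so it is well-founded by (2), and $\val(e)$ depends only on $I(u)$ for the universal $u$ reachable from $e$. By (3), each such $u$ has already been interpreted when $e$ is to be chosen, or is a proposition among the arguments of $e$. So $\exists$ can choose for $e$ a function that computes $\val(e)$ from these arguments.

In the resulting play each existential term $e$ has the value $\val(e)$. By induction on the nesting depth, each universal term $u$ has the value $\val(u)$. Hence $\theta$ has the value $\val(\sigma(\theta))=1$.
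\end{proof}

\begin{theorem}\label{thm:tame}
Truth of tame, unique Krom sentences is in $\NL$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:nec} and~\ref{lem:suf}, it suffices to test (1)--(3). We have $\ell\le\ell'$ if and only if the propositional Krom formula $\theta\land\ell\land\neg\ell'$ is unsatisfiable. As $\NL$ is closed under complement, the relation $\le$, the edges of $D$, reachability in $D$, and the complements of all these are in $\NL$. The three conditions are then checked by looping over pairs of literals or variables.
\end{proof}

In the simple braided formulae of~\cite{HKLV21}, the arguments of an existential function lie in its own block or in the universal block that follows. These formulae are tame, so Theorem~\ref{thm:tame} covers them.

\begin{corollary}\label{cor:nl}
Truth is $\NL$-complete for each of $\Sigma_1^{\mathsf{usk}}$, $\Pi_1^{\mathsf{usk}}$, $\Pi_1^{\mathsf{uk}}$ and $\Pi_2^{\mathsf{usk}}$, and for their core fragments.
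\end{corollary}
\begin{proof}
A $\Pi_1$-sentence has no proper existential variable. In $\Sigma_1^{\mathsf s}$ and $\Pi_2^{\mathsf s}$, only universal propositions follow the existential block. So all these sentences are tame. For hardness, a vertex $t$ is unreachable from $s$ in a graph $(V,E)$ if and only if the existential closure of the core formula $s\land\neg t\land\bigwedge_{(v,w)\in E}(v\to w)$ is true. This sentence lies in all four fragments.
\end{proof}

\section{Further upper bounds}

The other upper bounds come from expanding a universal last block into a conjunction. The first argument is that of~\cite{HKLV21}.

\begin{theorem}\label{thm:drop}
If the last block of $\Gamma_k$ is universal, then truth of $\Gamma_k^{\mathsf{sh}}\cup\Gamma_k^{\mathsf{sk}}$ is in $\Gamma^{\mathrm E}_{k-1}$. Moreover, truth of $\Sigma_1^{\mathsf{sk}}$ is in $\PSPACE$.
\end{theorem}
\begin{proof}
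The sentence ends in $\exists\vec f_k\,\forall\vec x\ \theta$. Guess truth tables for the first $k-1$ blocks, alternating as the prefix does. Then loop deterministically over the values of the propositions in $\vec f_k$. For each choice, form the conjunction of the instances of $\theta$ over all values of $\vec x$. By simpleness all arguments are now constants, so each term is a known bit or an entry in the truth table of a proper variable of $\vec f_k$. We have obtained a propositional Horn or Krom formula of exponential size in these entries. Accept if it is satisfiable for some choice. This test takes deterministic exponential time.

For $\Sigma_1^{\mathsf{sk}}$ nothing is guessed, and each symbol of the expanded formula is computable in polynomial space. Running the $\NL$ algorithm for Krom satisfiability on it takes nondeterministic polynomial space.
\end{proof}

For unique Horn formulae, a linear number of instances is enough. Both the result and the idea are due to Bubeck and Kleine B\"uning.

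\begin{proposition}[\cite{BK06}]\label{prop:horn}
Truth of $\Sigma_1^{\mathsf{ush}}$ is $\Ptime$-complete.
\end{proposition}
\begin{proof}
Horn satisfiability is a special case, which gives hardness. Consider $\exists\vec f\,\forall x_1\cdots\forall x_m\,\theta$. Existential arguments do not vary with $\vec x$. So the sentence is true if and only if there are models $M_a$ of $\theta$, for $a\in\{0,1\}^m$, such that $M_a(\vec x)=a$ and, for each $e$ in $\vec f$, the bit $M_a(e)$ depends only on the values that $a$ gives to the universal arguments of $e$.

Let $A$ be the set of the $m+1$ tuples with at most one zero. The existence of such models for all $a\in A$ is a Horn satisfiability problem with $m+1$ copies of $\theta$. It is also sufficient. For arbitrary $a$, let $M'_a$ be the pointwise conjunction of the $M_c$ with $c\in A$ and $c\ge a$. It is a model because $\theta$ is Horn, and $M'_a(\vec x)=a$. If the zero of $c$ is not at an argument of $e$, then $M_c(e)=M_{1\cdots1}(e)$. Hence $M'_a(e)$ depends only on which arguments of $e$ are zero in $a$.
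\end{proof}

\section{Lower bounds}

\subsection{Prefixes with an existential function block}

We first make the terms simple and unique, and then bring the matrix into core form. The first step is the usual device of copying functions, as in~\cite{HKLV21}.

\begin{lemma}\label{lem:normal}
Every $\Gamma_k$-sentence can be translated in logspace into an equivalent $\Gamma_k^{\mathsf{us}}$-sentence.
\end{lemma}
\begin{proof}
By negating before and after the translation if necessary, we may assume that the sentence ends in $\exists\vec f_k\,\forall\vec x\ \theta$. For every proper variable $f$, add to $\vec x$ a fresh tuple $\vec z_f$ whose length is the arity of $f$. For every proper term $t=f(t_1,\dots,t_n)$ of $\theta$, nested ones included, add a fresh $n$-ary variable $f_t$ to $\vec f_k$ and a fresh $n$-tuple $\vec z_t$ to $\vec x$. Put $t^*=f_t(\vec z_t)$, and $p^*=p$ for propositions $p$. Let $\theta^*$ arise from $\theta$ by starring its outermost terms. The new matrix is
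\[
\bigwedge_t\Big(\vec z_t=\vec z_f\to\big(t^*\leftrightarrow f(\vec z_f)\big)\Big)\ \land\ \Big(\Big(\bigwedge_t\vec z_t=(t_1^*,\dots,t_n^*)\Big)\to\theta^*\Big),
\]
where $=$ abbreviates componentwise equivalence. It is simple and unique. Under the universal quantifiers, its first part says that $f_t=f$ for all $t$. Given this, the premise of the second part holds for exactly one value of the tuples $\vec z_t$, and for this value every $t^*$ equals $t$.
\end{proof}

The next lemma rests on an idea from~\cite{HKLV21}. A function $h$ with $h(0,0)=0$ can be true only if one of its arguments is, and a universal bit $b$ can be used to test that $h(0,0)=0$.

Let $\theta$ be a matrix built from literals by $\land$ and $\lor$. Any matrix can be put into this form in logspace, without changing its terms. For a proposition $p$, define the core formula $C(\theta,p)$ by
\begin{align*}
C(\ell,p)&=(p\to\ell),\\
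C(\alpha\land\beta,p)&=C(\alpha,p)\land C(\beta,p),\\
C(\alpha\lor\beta,p)&=C(\alpha,q)\land C(\beta,r)\land(q\to p)\land(r\to p)\land\big(p\leftrightarrow h(q,r)\big),
\end{align*}
where $q$, $r$ and $h$ are fresh for each occurrence of $\lor$. Let $\vec q$ list all these propositions $q,r$, let $\vec h$ list the variables $h$, and let $b$ be one more fresh proposition.

\begin{lemma}\label{lem:core}
The formula $\forall b\,\exists\vec q\ C(\theta,b)$ implies $\theta$. If every variable in $\vec h$ is interpreted as disjunction, it is equivalent to $\theta$.
\end{lemma}
\begin{proof}
Suppose that $\forall b\,\exists\vec q\ C(\theta,b)$ holds. For $b=0$, the clauses $q\to p$ and $r\to p$ force all of $\vec q$ to be $0$, so $h(0,0)=0$ for every $h$. Now take the witnesses for $b=1$. At each disjunction, $p$ implies $h(q,r)$ and hence $q\lor r$. By induction, $p$ implies $\alpha$ in every part $C(\alpha,p)$. In particular, $\theta$ holds.

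Conversely, suppose that $\theta$ holds and that every $h$ is disjunction. Given $b$, work from the root downwards and put $q=p\land\alpha$ and $r=p\land\beta$ in $C(\alpha\lor\beta,p)$. Then $p$ implies $\alpha$ in every part $C(\alpha,p)$, and so $p=q\lor r$ at every disjunction. All clauses are satisfied.
\end{proof}

\begin{theorem}\label{thm:core}
Let $\Gamma_k$ be any prefix class other than $\Pi_1$. Truth of $\Gamma_k^{\mathsf{uc}}$ is $\Gamma_k^{\mathrm E}$-hard. If the last block is existential, then so is truth of $\Gamma_k^{\mathsf{usc}}$. Truth of $\Gamma_\omega^{\mathsf{usc}}$ is $\AEXP$-hard.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:known} and Lemma~\ref{lem:normal}, we may reduce from $\Gamma_k^{\mathsf{us}}$. Replace the matrix $\theta$ by $\forall b\,\exists\vec q\ C(\theta,b)$, and add $\vec h$ to an existential block among $\vec f_1,\dots,\vec f_k$. This takes logarithmic space, because the proposition attached to a subformula is found by walking up to the nearest disjunction. It preserves truth by Lemma~\ref{lem:core}: choosing disjunctions for $\vec h$ gives back $\theta$, and every other choice gives a formula that implies $\theta$.

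The new matrix is simple, unique and core. One Skolemization restores the prefix.
\begin{itemize}
\item If the prefix now ends in $\exists\vec f_k\,\forall\vec x\,\forall b\,\exists\vec q$, replace each $q$ in $\vec q$ by a term $q'(\vec x,b)$ and add $q'$ to $\vec f_k$. The result is in $\Gamma_k^{\mathsf{uc}}$.
\item If it ends in $\forall\vec f_k\,\exists\vec x\,\forall b\,\exists\vec q$, dually replace $b$ by a term $b'(\vec x)$ and add $b'$ to $\vec f_k$. Since $b$ never occurs as an argument, the result is in $\Gamma_k^{\mathsf{usc}}$.
\end{itemize}
Both translations are uniform in $k$, and every prenex sentence lies in $\Sigma_k$ for some even $k$. So the second case also proves the claim for $\Gamma_\omega$.
\end{proof}

\subsection{The prefix \texorpdfstring{$\Pi_1$}{Pi1} without uniqueness}

Here no existential function is available. As in~\cite{HKLV21}, we let a universal binary function $g$ serve as a connective and make the formula true whenever $g$ is not the intended one. If the intended connective is implication, a single term performs the test:
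\begin{equation}\label{eq:test}
c:=g\big(g(0,g(0,0)),\,g(0,0)\big)\ \equiv\ g(0,0)\land g(0,1)\land g(1,1).\tag{$*$}
\end{equation}
Indeed, if $g(0,0)=0$, then $c=g(0,0)=0$. Otherwise $c=g(g(0,1),1)$, which is $0$ if $g(0,1)=0$ and is $g(1,1)$ if $g(0,1)=1$. The identity is a variant of the folklore rule $u(u(0))\equiv u(0)\land u(1)$.

\begin{theorem}\label{thm:pi1}
Truth of $\Pi_1^{\mathsf{sc}}$ is $\PE1$-hard.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:known}, we may start from a $\Pi_1$-sentence $\forall\vec f\,\exists\vec x\ \theta$. Rewrite $\neg\neg\theta$ with $\to$ and $0$ only, using $\neg\alpha\equiv\alpha\to0$ and $\alpha\land\beta\equiv(\alpha\to(\beta\to0))\to0$. Writing $g(\alpha,\beta)$ for $\alpha\to\beta$, with $g$ fresh, gives a term $T$ with head $g$. Then
\[
\forall\vec f\,\exists\vec x\ \theta\ \equiv\ \forall\vec f\,\forall g\,\exists\vec x\ (c\to T).
\]
For by \eqref{eq:test}, $c$ holds for exactly two functions $g$. One is implication, for which $T$ equals $\theta$. The other is constant $1$, for which $T$ is true.

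To remove the nesting, add for each proper term $t=f(t_1,\dots,t_n)$ an existential proposition $y_t$ and the two core clauses $y_t\leftrightarrow f(y_{t_1},\dots,y_{t_n})$, where $y_p=p$ for propositions $p$. Then replace $c\to T$ by $y_c\to y_T$. All steps take logarithmic space.
\end{proof}

\subsection{Simple \texorpdfstring{$\Sigma_1$}{Sigma1} without uniqueness}

These two cases parallel Plaisted's results on function-free first-order Horn and Krom clauses~\cite{Plaisted84}. We use the classical observation that the acceptance rules of an alternating machine are Horn clauses.

\begin{theorem}\label{thm:machine}
Truth of $\Sigma_1^{\mathsf{sh}}$ is $\EXP$-hard, and truth of $\Sigma_1^{\mathsf{sc}}$ is $\PSPACE$-hard.
\end{theorem}
\begin{proof}
Let $L\in\EXP$. The complement of $L$ is accepted by an alternating machine in polynomial space. If $L\in\PSPACE$, we take a machine without universal states. We may assume that the machine has a single tape of $m$ binary cells, with $m$ polynomial in the input length, and that a move off the tape leaves the head in place. It starts in state $q_0$ at cell $1$, with a logspace-computable encoding $w_0\in\{0,1\}^m$ of the input on the tape. In each non-halting state it has two moves, possibly equal, for each scanned bit.

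Take an $m$-ary variable $f_{q,j}$ for each state $q$ and head position $j$. Write $\vec x[j\mapsto a]$ for $(x_1,\dots,x_m)$ with $x_j$ replaced by the bit $a$. For all $q$, $j$ and $a$, let $A=f_{q,j}(\vec x[j\mapsto a])$. If move $i\in\{1,2\}$ in this situation writes $a_i$ and leads to state $q_i$ and position $j_i$, let $A_i=f_{q_i,j_i}(\vec x[j\mapsto a_i])$. Let $\theta$ be the conjunction, over all $q,j,a$ with $q$ not rejecting, of
\[
\begin{cases}
A & \text{if $q$ is accepting,}\\
(A_1\to A)\land(A_2\to A) & \text{if $q$ is existential,}\\
(A_1\land A_2)\to A & \text{if $q$ is universal.}
\end{cases}
\]
Then $\forall\vec x\,\theta$ says that the set of configurations $\{(q,j,w)\mid f_{q,j}(w)=1\}$ is closed under the rules for acceptance. The least such set consists of the configurations from which the machine accepts. Hence $\exists\vec f\,\forall\vec x\,\big(\theta\land\neg f_{q_0,1}(w_0)\big)$ is true if and only if the input is in $L$. This sentence is logspace-computable, simple and Horn, and it is core if there are no universal states.
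\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\NL$ and $\Ptime$ entries are Corollary~\ref{cor:nl} and Proposition~\ref{prop:horn}. The $\PSPACE$ and $\EXP$ entries follow from Theorems~\ref{thm:drop} and~\ref{thm:machine}.

For the other entries, membership follows from Theorem~\ref{thm:drop} where the level drops from $k$ to $k-1$, and from Theorem~\ref{thm:known} elsewhere. Hardness persists when a restriction is lifted. So Theorem~\ref{thm:pi1} and $\Pi_1\subseteq\Pi_2$ give the entries $\PE1$. Theorem~\ref{thm:core} gives the last row and all remaining entries without a drop. Finally, if the level drops and $k\ge3$, then the last block of $\Gamma_{k-1}$ is existential, and Theorem~\ref{thm:core} applies to $\Gamma_{k-1}^{\mathsf{usc}}\subseteq\Gamma_k^{\mathsf{usc}}$.
\end{proof}

\section{Summary}

We have reproved all completeness results in the classification of~\cite{HKLV21}, assuming only the complexity of unrestricted $\SO$ and textbook facts.

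The proof also shows what makes unique Krom sentences hard. As long as the existential functions take only universal or already chosen propositions as arguments, truth is in $\NL$, for any number of alternations and any nesting inside universal functions. Theorem~\ref{thm:core} shows that the complexity reaches the exponential hierarchy once existential functions may take proper existential terms, or existential propositions from a later block, as arguments.

The fragments $\Pi_1^{\mathsf{ush}}$, $\Pi_1^{\mathsf{uh}}$ and $\Pi_2^{\mathsf{ush}}$ were left open in~\cite{HKLV21}, where the first is conjectured to be $\Ptime$-complete. We do not settle them here.

\end{document}
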